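\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\lam}{\lambda}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\maxdim}{maxdim}

\begin{document}

\title{Generic Sections Generate a Smooth Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Drager, Lee, Park and Richardson showed that a smooth subbundle of
variable dimension in a vector bundle $E$ over a manifold $M$ is the
pointwise span of finitely many global sections. We give a short proof
of their theorem, using the Baire category theorem and the fact that a
smooth map into a space of higher dimension misses almost every point.
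The proof also shows that $\dim(M)+\rk(E)$ generic sections suffice.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a smooth manifold. A family of vector fields on $M$ spans a
subspace of each tangent space, and the dimension of this subspace may
jump from point to point. Such \textbf{smooth distributions} are common
in control theory and Poisson geometry, and they have an evident
analogue in any vector bundle $E$ over $M$. It is natural to ask whether
the family can always be replaced by a finite one. The question is
discussed by Bullo and Lewis \cite{BL}, and because of the jumps it is
not trivial even locally.

Drager, Lee, Park and Richardson \cite{DLPR} proved that the answer is
yes. An affirmative answer for distributions is also due to Sussmann
\cite{Su}. Lewis surveys the subject in \cite[Section~5]{Le}, and Xia
\cite{Xia} uses \cite{DLPR} to extend the result to subcartesian spaces.

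The proof in \cite{DLPR} first embeds $E$ in a trivial bundle, by
topological dimension theory. It then embeds $M$ in a Euclidean space
and extends the subbundle. Finally, for each possible fiber dimension
separately, it constructs local orthogonal projections and adds them in
a series, with weights chosen to control all derivatives.

In this paper we give a proof that has none of these steps. We view
sections of $E$ as functions on the total space of the dual bundle.
Spanning then means having no common zero on a certain open set, a
condition in which the dimensions of the fibers do not appear, and a
small perturbation removes common zeros from a compact set. We do not
assume that $E$ itself is finitely generated; that is a special case of
what is proved. The argument gives no formula for the generators, but it
lowers their number. For a distribution of maximal rank $d$ on an
$n$-manifold, the bound $2nd$ of \cite{DLPR} becomes $2n$.

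The tools are classical. Perturbing a map by a vector chosen outside a
null set of quotients is the device of the usual proof of Whitney's
embedding theorem \cite{Wh}, and passing from compact sets to a whole
manifold by Baire's theorem is routine in transversality theory
\cite[Chapter~3]{Hi}. For subbundles of constant rank, the count
``dimension plus rank'' is a familiar consequence of general position.
Annihilators and completeness of a space of smooth functions both appear
in \cite{DLPR}. Our contribution is the observation that, on the dual
bundle, the general position argument works for variable rank as well.
We have not seen this proof elsewhere.

\section{Precise Formulations}

Manifolds are smooth, Hausdorff and second countable, and vector bundles
are smooth and real. Let $E$ be a vector bundle of rank $\rk(E)$ over
$M$. We use the terminology of \cite{DLPR}.

\begin{defn}
A \textbf{generalized subbundle} $G$ of $E$ is a choice of a linear
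subspace $G_p\subseteq E_p$ for every $p\in M$. A \textbf{section of
$G$} is a smooth section of $E$, defined on an open subset of $M$, with
all its values in $G$. We call $G$ \textbf{smooth} if each $G_p$ is
spanned by the values at $p$ of sections of $G$ defined near $p$. Global
sections $s_1,\dots,s_k$ of $G$ \textbf{generate} $G$ if
$s_1(p),\dots,s_k(p)$ span $G_p$ for every $p\in M$. When such sections
exist, $G$ is \textbf{globally finitely generated}.
\end{defn}

Let $E^*$ be the total space of the dual bundle, a manifold of dimension
$\dim(M)+\rk(E)$. Let $G^\perp\subseteq E^*$ be the union of the
annihilators of the spaces $G_p$, and put
\[
  X=E^*\setminus G^\perp .
\]
We identify a global section $s$ of $E$ with the function on $E^*$ that
sends $\lam\in E_p^*$ to $\lam(s(p))$. In a local trivialization one sees
that smooth sections correspond exactly to smooth functions that are
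linear on each fiber. A subspace of $E_p$ is determined by its
annihilator, so $s$ is a section of $G$ precisely when this function
vanishes on $G^\perp$. The $k$-tuples of global sections of $G$ therefore
form the space
\[
  V_k=\{f\in C^\infty(E^*;\reals^k):
  f \text{ is linear on each fiber and } f|_{G^\perp}=0\}.
\]
In this language, the definitions read as follows.

\begin{lem}\label{lem:dual}
Let $G$ be a smooth generalized subbundle of $E$.
\begin{enumerate}
\item For each $\lam\in X$ there is a $g\in V_1$ with $g(\lam)\neq0$.
\item If $f\in V_k$ has no zero in $X$, then its components generate $G$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Say $\lam\in E_p^*$. Since $\lam$ does not annihilate $G_p$, there is
a section $s$ of $G$ near $p$ with $\lam(s(p))\neq0$. Multiply $s$ by a
bump function equal to $1$ at $p$, and extend by zero.

(2) If the values at $p$ of the components spanned a proper subspace of
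$G_p$, some $\lam\in E_p^*$ would annihilate them without annihilating
$G_p$. This $\lam$ would be a zero of $f$ in $X$.
\end{proof}

\section{Two facts about smooth maps}

For a manifold $N$, give $C^\infty(N;\reals^k)$ its usual topology, that
of uniform convergence of each derivative on compact subsets of charts.
This makes it a Fr\'echet space; in particular, the topology comes from
a complete metric \cite[Chapter~2, Section~4]{Hi}. Baire's theorem thus
gives our first fact.

\begin{itemize}
\item[(A)] In a closed linear subspace of $C^\infty(N;\reals^k)$, a
countable intersection of dense open subsets is dense.
\end{itemize}

The second is the elementary case of Sard's theorem
\cite[Corollary~6.11]{Lee}.

\begin{itemize}
\item[(B)] If $H$ is a manifold of dimension $k-1$ and
$f\colon H\to\reals^k$ is smooth, then $f(H)$ has measure zero.
\end{itemize}

Indeed, $H$ is a countable union of closed coordinate cubes. On each of
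them $f$ is Lipschitz, so for some constant $C$ and every integer
$j\geq1$ the image of the cube lies in $j^{k-1}$ balls of radius $C/j$.
The total volume of these balls tends to $0$ as $j\to\infty$.

\section{The Main Theorem}

\begin{thm}\label{thm:main}
Every smooth generalized subbundle $G$ of a vector bundle $E$ over a
connected manifold $M$ is globally finitely generated. In fact, for
$k=\dim(M)+\rk(E)$, the $k$-tuples that generate $G$ contain a dense
$G_\delta$ subset of $V_k$.
\end{thm}

The first assertion is Theorem~4.1 of \cite{DLPR}. As in that paper, it
has a dual form. A generalized subbundle is \textbf{cosmooth} if it is
the common kernel of a family of local sections of the dual bundle.

\begin{cor}
A cosmooth generalized subbundle of $E$ is the common kernel of
$\dim(M)+\rk(E)$ global sections of $E^*$.
\end{cor}

To deduce the corollary, apply the theorem to the smooth generalized
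subbundle of $E^*$ spanned by the defining family.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:dual}(1), each point of $X$ has a compact neighborhood
in $E^*$ on which some element of $V_1$ has no zero. Since $E^*$ is
second countable, countably many of these compact sets $K_i$ cover $X$.
Choose $g_i\in V_1$ with no zero in $K_i$, and let
\[
  U_i=\{f\in V_k : f \text{ has no zero in } K_i\}.
\]
The set $U_i$ is open in $V_k$ because $K_i$ is compact.

We claim that $U_i$ is dense. Let $f\in V_k$, and put $H=g_i^{-1}(1)$.
For $\lam\in H$ and $t\in\reals$ we have $g_i(t\lam)=t$, so $1$ is a
regular value of $g_i$, and $H$ is a manifold of dimension
$\dim(E^*)-1=k-1$. By (B), there are vectors $a\in\reals^k\setminus f(H)$
arbitrarily close to $0$. For each such $a$, the map $f-g_i\,a\in V_k$
belongs to $U_i$: if it vanished at $\lam\in K_i$, we would have
\[
  \frac{\lam}{g_i(\lam)}\in H
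  \qquad\text{and}\qquad
  f\Bigl(\frac{\lam}{g_i(\lam)}\Bigr)=\frac{f(\lam)}{g_i(\lam)}=a .
\]
Since $f-g_i\,a\to f$ as $a\to0$, the claim follows.

The conditions defining $V_k$ survive pointwise limits, so $V_k$ is a
closed linear subspace of $C^\infty(E^*;\reals^k)$. By (A), the set
$\bigcap_i U_i$ is dense in $V_k$, and in particular nonempty. Its
elements have no zero in $X$, so they generate $G$ by
Lemma~\ref{lem:dual}(2).
\end{proof}

We close with three remarks, none of which is needed for the proof. They
concern the number of generators and manifolds that are not connected.

First, no smaller bound in terms of $\dim(M)$ and $\rk(E)$ is valid for
all bundles. Let $n,r\geq1$, let $M=\reals P^n$, and let $G=E$ be the sum
of the tautological line bundle and a trivial bundle of rank $r-1$. If
$\ell$ sections generate $E$, then $E\oplus F$ is trivial for some bundle
$F$ of rank $\ell-r$. The total Stiefel--Whitney class of $F$ is
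$(1+x)^{-1}=1+x+\dots+x^n$, where $x$ generates $H^1(M;\mathbb{Z}/2)$;
see \cite[\S4]{MS}. Since $x^n\neq0$, we get $\ell\geq n+r$.

Second, when $E$ is a subbundle of $M\times\reals^m$, the construction in
\cite{DLPR} uses at most $m\maxdim(G)$ sections, where $\maxdim(G)$ is
the largest dimension of a fiber of $G$. This bound also follows from
Theorem~\ref{thm:main}, since $m$ sections always suffice. To see this,
take the generators given by the theorem as the columns of an $m\times k$
matrix $S(p)$. The matrices $S(p)$ and $S(p)S(p)^{T}$ have the same
image, so the $m$ columns of $SS^{T}$ generate $G$.

Third, suppose that $M$ has any number of components, and that
$\dim(C)+\rk(E|_C)\leq k$ for each component $C$. Apply the theorem on
each $C$, and append zero sections to obtain exactly $k$ generators
there. Joining the $j$th generators of all the components into one
section, for $j=1,\dots,k$, gives $k$ generators on $M$. This covers the
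disconnected case treated in \cite{DLPR}.

\end{document}
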